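\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\U}{\mathbf U}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ka}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Colored Kauffman polynomials]
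{The $q$-holonomicity of the colored Kauffman polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and L\^e proved that the colored Jones polynomial of a
link is $q$-holonomic. Garoufalidis, Lauda and L\^e extended this to
the two-variable HOMFLYPT polynomial, which governs the link
invariants of type $A$ in all ranks at once.

We prove the corresponding statement in types $B,C,D$. The
two-variable Kauffman polynomial of any link, colored by partitions
with a bounded number of rows or with a bounded number of columns, is
$q$-holonomic, even jointly in the colors and in the exponent of the
framing variable. The proof writes the invariants in terms of
correlation functions on a fermionic Fock space, and evaluates these
by Howe duality and the Weyl character formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The earlier works}

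Garoufalidis and L\^e \cite{GL1} showed that the colored Jones
polynomial of a link is a $q$-holonomic function of the colors. For a
knot, this says that it obeys a linear recurrence in the color $h$
whose coefficients are polynomials in $q$ and $q^h$. They also treated
the invariants attached to any fixed simple Lie algebra other than
$G_2$. Their sums have more and more variables as the rank grows, and
so give no recurrence common to all ranks. In type $A$ such a
recurrence was predicted in string theory \cite{AV,FGS}. It was
established by Garoufalidis, Lauda and L\^e \cite{GLL}, who proved
that the HOMFLYPT polynomial colored by partitions with a bounded
number of rows is $q$-holonomic.

The other three classical series are governed by the Kauffman
polynomial \cite{Ka}. The analogous recurrences underlie the
$A$-polynomials of orthogonal type introduced by Nawata, Ramadevi and
Zodinmawia \cite{NRZ}, who studied the trefoil and the figure-eight
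knot. To our knowledge, their existence for a general knot has remained
open. The proof in \cite{GLL} rests on a duality between two quantum
groups. In the quantum Howe dualities of types $B,C,D$, one of the two
partners is only a coideal subalgebra \cite{We2,We3,ST}.

\subsection{The goal}

Our aim is to settle this problem for all links. Let $\Ka_L(\la;a,q)$
be the colored Kauffman polynomial of a framed link $L$, and let all
the colors have at most $l$ rows, or all at most $l$ columns. The main
result, Theorem~\ref{th:main}, says that the coefficient of $a^j$ in
$\Ka_L(\la;a,q)$ is $q$-holonomic as a function of $j$ and of the row
(respectively, column) lengths together. It follows that $\Ka_L$ is
$q$-holonomic over $\Q(a,q)$. In particular, every knot has a nonzero
recurrence
\[
 \sum_{i=0}^d b_i(a,q,q^h)\,\Ka_L\bigl((h+i);a,q\bigr)=0
 \qquad(h\ge0)
\]
with polynomial coefficients. This one recurrence serves all the
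orthogonal and symplectic specializations of $a$.

Along the way we show that the invariants of $\so_{2N}$ are
$q$-holonomic jointly in the colors and in the rank $N$
(Theorem~\ref{th:rank}). This includes spinor colors, which are not
among the colors of the Kauffman polynomial.

\subsection{Our approach}

The method comes from the work of Taylor and Wang \cite{TW} on
Bloch--Okounkov correlation functions, which builds on \cite{CW}. To
find a trace on a module of level $l$, they take the trace on a whole
fermionic Fock space and decompose that space by Howe duality. They
then isolate one summand by multiplying with a Weyl denominator. The
outcome is an alternating sum of level one quantities over a Weyl group
of rank $l$. They also identify level one with the tensor square of
level $\frac12$. We use this method, though none of the formulas of
\cite{TW}. Its merit here is that the size of the Weyl group depends on
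the level and not on $N$.

The spinor module $S$ of $U_q(\so_{2N})$ plays the role of the Fock
space of level $\frac12$. Its square splits into charge sectors, which
are the exterior powers of the vector representation. We show that the
braiding of $S\otimes S$ is a simple function of the charge. The
extraction just described then turns every invariant we need into a sum
of \emph{$n$-point functions}: traces on $S^{\otimes m}$ of products of
$n$ charge projectors. Here $m$ and $n$ depend only on the link and
on $l$.

Next we evaluate the $n$-point functions by a second Howe duality, that
of $\gl_N$ with $\gl_m$. The projectors act through $\gl_m$, so $N$
enters only through a $q$-dimension and a range of summation. This
gives a $q$-hypergeometric sum whose number of variables does not
depend on $N$. The spinor module has no meaning for generic $a$. We
therefore treat $N$ as one more discrete variable, and exchange it for
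the exponent of $a$ only at the end.

Several ingredients are known. The reduction to one-column colors by
cabling, and the use of skew Howe duality \cite{CKM} to prove
holonomicity, appear in type $A$ in \cite{GLL}. The commutant of
$U_q(\so_{2N})$ on $S^{\otimes m}$, including our charge operator up to
normalization, was found by Wenzl \cite{We2,We3}. See \cite{Ab} for its
relation with $\gl_m$, and \cite{BER} for the spinor braiding in type
$B$. The eigenvectors in Lemma~\ref{lem:pi} are dual $q$-Krawtchouk
polynomials, as was discovered by Koornwinder \cite{Ko}; see also
\cite{Ro}. We reprove what we need of these facts in order to fix the
conventions. The new results are Theorems~\ref{th:npt}, \ref{th:rank}
and \ref{th:main}.

\subsection{Open questions}

We do not treat the case in which long rows and long columns occur
together, as they do for hook-shaped colors. Nor do we treat the spinor
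colors of $\so_{2N+1}$. Our proof gives no useful bound on the order of
a recurrence. It would be good to identify the limit at $q=1$ of the
minimal one, and to compare it with its counterpart in type $A$.

\subsection{Organization}

Section~\ref{sec:prelim} collects the facts that we quote.
Section~\ref{sec:charge} describes the Fock space, its charge sectors
and its braiding. The $n$-point functions are computed in
Section~\ref{sec:npt}. They are applied to the invariants of $\so_{2N}$
in Section~\ref{sec:links}, and to the Kauffman polynomial in
Section~\ref{sec:kauffman}.

\section{The preliminaries}\label{sec:prelim}

\subsection{The $q$-holonomic functions}

Let $\kk$ be a field containing $\Q(q)$. For $f:\Z^r\to\kk$, let
$\W^q_n(f)$ be the $\kk$-span of the functions
\[
 \mathbf h\longmapsto q^{\mathbf b\cdot\mathbf h}f(\mathbf h+\mathbf c),
 \qquad \mathbf b,\mathbf c\in\{-n,\dots,n\}^r .
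\]

\begin{definition}
The function $f$ is $q$-holonomic if $\dim\W^q_n(f)=O(n^r)$. A function
on a subset of $\Z^r$ is $q$-holonomic if its extension by zero is.
\end{definition}

\begin{lemma}\label{lem:base}
This notion is unchanged if $\kk$ is enlarged, or if the base $q$ is
replaced by $q^e$ with $e$ a nonzero integer, or by $-q^{-1}$.
\end{lemma}

\begin{proof}
Linear independence is preserved by field extension. We have
\[
 \W_n^{q^e}(f)\subseteq \W^q_{|e|n}(f),\qquad
 \W^q_n(f)\subseteq\sum_{\mathbf b\in\{0,\dots,|e|-1\}^r}
 q^{\mathbf b\cdot\mathbf h}\,\W_n^{q^e}(f),
\]
which gives the second claim. The third follows from
$(-q^{-1})^{-2}=q^2$.
\end{proof}

\begin{prop}\cite[Section 5]{GL2}\label{prop:closure}
Let $\kk=\kk_0(q)$, where $\kk_0$ has characteristic zero and $q$ is an
indeterminate. The class of $q$-holonomic functions is closed under
\begin{enumerate}
\item linear combinations and products;
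\item composition with integral affine maps $\Z^s\to\Z^r$;
\item passing from $f(\mathbf h,\mathbf y)$ to
$\sum_{\mathbf y}f(\mathbf h,\mathbf y)$, provided that for each
$\mathbf h$ only finitely many terms are nonzero.
\end{enumerate}
\end{prop}

From now on $\kk=\Q(q^{1/4})$ unless stated otherwise. By
Lemma~\ref{lem:base}, Proposition~\ref{prop:closure} applies to this
field. We set
\[
 v=-q^{-1},\qquad [h]=\frac{v^h-v^{-h}}{v-v^{-1}},\qquad
 \langle h\rangle=v^h+v^{-h}.
\]
Let $[h]!=[1]\cdots[h]$. Put $\qb dh=[d]!/([h]!\,[d-h]!)$ for
$0\le h\le d$, and $\qb dh=0$ otherwise. A subscript $q$ means that $q$
is used in place of $v$. Define $\gamma:\Z\to\kk^\times$ by
$\gamma(0)=1$ and $\gamma(h)=\langle h\rangle\gamma(h-1)$.

\begin{lemma}\label{lem:basic}
The following functions are $q$-holonomic:
\begin{enumerate}
\item the indicator function of a set defined by finitely many integral
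affine equations and inequalities;
\item $c^h$ for $c\in\kk^\times$, and $u^{\binom h2}$, $u^{jh}$ for
$u\in\{q^{\pm1},v^{\pm1}\}$;
\item $\langle h\rangle$ and $\gamma(h)^{\pm1}$;
\item $\qb dh^{\pm1}$ and $\qb dh_q$, on the set $0\le h\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a function of one variable satisfies a nonzero linear
recurrence over $\kk[q^h]$ for all but finitely many $h$. Multiplying
by factors $q^h-q^{h_0}$ removes the exceptions. The shifts of the
recurrence and their multiples by powers of $q^h$ then give
$(2n+1)^2-O(n)$ independent relations among the generators of $\W_n^q$.
So the function is $q$-holonomic.

This applies to $c^h$, $u^{\binom h2}$, $\langle h\rangle$ and
$\gamma(h)^{\pm1}$. It also applies to the indicator function of
$h\ge0$, and to the factorials and their inverses on $h\ge0$. The rest
follows from Proposition~\ref{prop:closure} and
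$jh=\binom{j+h}2-\binom j2-\binom h2$.
\end{proof}

\subsection{Quantum groups and link invariants}

For all quantum groups we use the coproduct
\begin{equation}\label{eq:coprod}
 \Delta e=e\otimes1+k\otimes e,\quad
 \Delta f=f\otimes k^{-1}+1\otimes f,\quad \Delta k=k\otimes k
\end{equation}
on the Chevalley generators. All modules are direct sums of
finite-dimensional modules of type $1$. These are completely reducible,
and the irreducible ones have the classical characters \cite{Ja}.

Let $N\ge3$ and $\U=U_q(\so_{2N})$, with generators $e_i,f_i,k_i$. The
simple roots are $\alpha_i=\ep_i-\ep_{i+1}$ for $i<N$ and
$\alpha_N=\ep_{N-1}+\ep_N$, where $(\ep_i,\ep_j)=\delta_{ij}$. Let
$\rho=\sum_i(N-i)\ep_i$, and let $k_{2\rho}$ act on vectors of weight
$\mu$ by $q^{(2\rho,\mu)}$. On weight vectors the braiding has the form
\begin{equation}\label{eq:triang}
 \check R(u\otimes w)=q^{(\wt u,\wt w)}\,w\otimes u+\sum w'\otimes u',
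 \qquad \wt u'<\wt u .
\end{equation}
It is invariant under the diagram automorphism exchanging
$\alpha_{N-1}$ and $\alpha_N$, by the uniqueness of the
quasi-$R$-matrix.

Let $L$ be a framed oriented link with $r$ components. We write
$J^N_L(X_1,\dots,X_r)$ for its Reshetikhin--Turaev invariant \cite{RT}
with finite-dimensional $\U$-modules $X_i$ as colors. It is additive in
each color. Coloring a component by a tensor product is the same as
replacing it by parallel copies colored by the factors. Every framed
link is the closure of a braid with the blackboard framing, and then
$J^N_L$ is the trace of $k_{2\rho}$ times the action of the braid.

\subsection{The colored Kauffman polynomial}

Let $R=\Q(q)[a^{\pm1}]$. The Kauffman polynomial, in its Dubrovnik
form, is the $R$-valued invariant of framed links with the following
properties. The empty link has value $1$, a positive curl contributes a
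factor $a$, and
\[
 \sigma-\sigma^{-1}=(q-q^{-1})(1-\mathsf e),
\]
where $\sigma$ is the crossing and $\mathsf e$ is the cup-cap tangle.

We recall some facts from \cite{We1,BB}. The algebra of
$(n,n)$-tangles modulo these relations is a finitely generated
$R$-module. Over $\Q(a,q)$ it is split semisimple. Its irreducible
characters $\chi_n^\mu$ are indexed by the partitions $\mu$ of
$n,n-2,\dots$, and those with $|\mu|=n$ come from its quotient, the
Hecke algebra. The closure in the annulus of a minimal idempotent of
shape $\mu$ depends only on $\mu$; call it $Q_\mu$.

For a tuple of partitions $\la=(\la^1,\dots,\la^r)$, the \emph{colored
Kauffman polynomial} $\Ka_L(\la;a,q)$ is the Kauffman polynomial of $L$
with its $i$-th component decorated by $Q_{\la^i}$. Let $V_\mu$ be the
irreducible $\U$-module of highest weight $\sum_i\mu_i\ep_i$. For fixed
$\la$ and all sufficiently large $N$,
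\begin{equation}\label{eq:spec}
 \Ka_L(\la;q^{2N-1},q)=J_L^N(V_{\la^1},\dots,V_{\la^r}).
\end{equation}
The substitution $q\mapsto-q^{-1}$ preserves the skein relations and
transposes the shapes. Writing a prime for transposition, we thus have
\begin{equation}\label{eq:transp}
 \Ka_L(\la';a,q)=\Ka_L(\la;a,-q^{-1}).
\end{equation}

\begin{lemma}\label{lem:laurent}
We have $\Ka_L(\la;a,q)\in R$.
\end{lemma}

\begin{proof}
Let $|\mu|=n$. Choose a $\Q(q)$-linear combination $b$ of braids whose
image in the Hecke algebra is a minimal idempotent of shape $\mu$. Its
closure is $Q_\mu+\sum_{|\nu|<n}\chi_n^\nu(b)Q_\nu$. Since $b$ is
integral over $R$ and $R$ is integrally closed, $\chi_n^\nu(b)\in R$.
By induction on $n$, each $Q_\mu$ is an $R$-linear combination of link
diagrams.
\end{proof}

\section{The charge decomposition at level one}\label{sec:charge}

\subsection{The Fock space $S^{\otimes m}$}

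Let $S$ be the sum of the two half-spin modules of $\U$. It has a basis
of columns $A\in\{0,1\}^N$, with $\wt A=\sum_i(A_i-\frac12)\ep_i$. The
generator $e_i$ (respectively, $f_i$) sends a basis vector of weight
$\mu$ to the basis vector of weight $\mu+\alpha_i$ (respectively,
$\mu-\alpha_i$), or to zero if there is none. Let $\tau:S\to S$ replace
$A_N$ by $1-A_N$. Conjugation by $\tau$ realizes the diagram
automorphism.

We call $S^{\otimes m}$ the Fock space of level $m/2$. Its basis
consists of the $N\times m$ matrices with entries $0$ and $1$.

\subsection{The $(\gl_N,\gl_m)$-Howe duality}

The generators $e_i,f_i$ with $i<N$, together with the grading by row
sums, make $S^{\otimes m}$ a $U_q(\gl_N)$-module.

Let $E_p,F_p,K_p$ $(1\le p<m)$ be the Chevalley generators of
$U_v(\gl_m)$; note that the parameter is $v$. This algebra acts on the
span of the rows $A\in\{0,1\}^m$ in the same manner. Thus $E_p$ moves a
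$1$ from position $p+1$ to a vacant position $p$, the operator $F_p$
moves it back, and $K_p$ multiplies by $v^{A_p-A_{p+1}}$. Regarding a
matrix as the tensor product of its rows, from top to bottom, we get an
action of $U_v(\gl_m)$ on $S^{\otimes m}$.

Write $L_N(\cdot)$ and $L_m(\cdot)$ for the irreducible modules of the
two algebras. The following is a form of quantum skew Howe duality
\cite{CKM}.

\begin{prop}\label{prop:howe}
The two actions commute, and
\[
 S^{\otimes m}\cong\bigoplus_{N\ge\mu_1\ge\dots\ge\mu_m\ge0}
 L_N(\mu')\otimes L_m(\mu).
\]
\end{prop}

\begin{proof}
Each action preserves the weights of the other. By \eqref{eq:coprod},
$e_i$ and $f_i$ are sums of one term for each column, while $E_p$ and
$F_p$ are sums of one term for each row. The terms for columns other
than $p,p+1$ commute with every term of $E_p$ and $F_p$. Likewise, the
terms for rows other than $i,i+1$ commute with every term of $e_i$ and
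$f_i$. The remaining terms act on a $2\times2$ block, up to common
factors that depend only on entries outside it. So it suffices to check
commutativity for $2\times2$ matrices, and we drop the subscripts.

If the matrix has no ones or four ones, then $e,f,E,F$ all vanish on
it. If it has a single one or a single zero, then $e,f$ move that entry
vertically and $E,F$ move it horizontally, with coefficient $1$. These
moves commute.

There remain two matrices with a full row, two with a full column, the
diagonal matrix $D_+$ and the antidiagonal matrix $D_-$. Put
\[
 \xi=D_++q^{-1}D_-,\qquad \eta=D_++v^{-1}D_-.
\]
The operators $e,f$ kill full columns, send $D_\pm$ to multiples of
full rows, and send full rows to multiples of $\xi$. They also kill
$\eta$, because $q+v^{-1}=0$. The same holds for $E,F$, with rows and
columns, $\xi$ and $\eta$, and $q$ and $v$ exchanged. Hence the product
of one of $e,f$ with one of $E,F$, in either order, vanishes on these
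six matrices.

Finally, the joint character of $S^{\otimes m}$ is
$\prod_{i,p}(1+t_iz_p)=\sum_\mu s_{\mu'}(t)s_\mu(z)$, by
\cite[I.4]{Ma}. Complete reducibility gives the decomposition.
\end{proof}

\subsection{The operator $B$}

In $U_v(\mathfrak{sl}_2)$, put $B=E+v^{-1}FK$. By \eqref{eq:coprod},
\begin{equation}\label{eq:coideal}
 \Delta B=B\otimes1+K\otimes B.
\end{equation}
The irreducible module $W_d$ has a basis $u_0,\dots,u_d$ with
\[
 Eu_j=[j]u_{j-1},\qquad Fu_j=[d-j]u_{j+1},\qquad Ku_j=v^{d-2j}u_j.
\]

\begin{lemma}\label{lem:pi}
Let $y\in\Z$. The operator $B+[y]K$ on $W_d$ has the $d+1$ distinct
eigenvalues $[x]$, where $x=y+\alpha-\beta$ with $\alpha,\beta\ge0$ and
$\alpha+\beta=d$. An eigenvector for $[x]$ is $\sum_ic_iu_i$, where
\begin{equation}\label{eq:c}
 c_i=v^{-\binom i2}\sum_{r+s=i}(-1)^s\,v^{r(\beta-y)+s(\alpha+y)}
 \qb\alpha r\qb\beta s .
\end{equation}
The corresponding spectral projector $\pi^d_{x,y}$ has the matrix
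entries
\begin{equation}\label{eq:pi}
 (\pi^d_{x,y})_{ij}=\kappa\,c_ic_j\,v^{-j(d-j)}\qb dj^{-1},
\end{equation}
where
\[
 \kappa=v^{\binom d2-2\alpha\beta+y(\alpha-\beta)}\qb d\alpha\,
 \frac{\langle x\rangle\,\gamma(x-\alpha-1)}{\gamma(x+\beta)} .
\]
\end{lemma}

\begin{proof}
With $c_{-1}=c_{d+1}=0$, the eigenvalue equation reads
\[
 [i+1]c_{i+1}+[y]v^{d-2i}c_i+v^{d-2i+1}[d-i+1]c_{i-1}=[x]c_i .
\]
Put $\phi_i=v^{i(i+1)/2}c_i$. The equation becomes
\begin{multline*}
 (1-v^{-2i-2})\phi_{i+1}+(v^y-v^{-y})v^{d-2i}\phi_i
 +(v^{2d-2i+2}-1)\phi_{i-1}\\=(v^x-v^{-x})\phi_i .
\end{multline*}
For $\Phi(w)=\sum_i\phi_iw^i$, this is the coefficient of $w^{i+1}$ in
\[
 (1-v^xw)(1+v^{-x}w)\Phi(w)=(1-v^{d+y}w)(1+v^{d-y}w)\Phi(v^{-2}w).
\]
Since $d+y-2\beta=x$ and $d-y-2\alpha=-x$, a solution of degree $d$ is
\[
 \Phi(w)=\prod_{s=0}^{\alpha-1}(1+v^{d-y-2s}w)
 \prod_{s=0}^{\beta-1}(1-v^{d+y-2s}w).
\]
Expanding it by the $q$-binomial theorem gives \eqref{eq:c}. The
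numbers $[x]$, $x\in\Z$, are distinct, so we have found all the
eigenvectors.

Let $g_j=v^{-j(d-j)}\qb dj^{-1}$. The matrix of $B+[y]K$ is
tridiagonal. Its $(j-1,j)$ entry is $[j]$ and its $(j,j-1)$ entry is
$v^{d-2j+1}[d-j+1]$, so it becomes symmetric when row $j$ is multiplied
by $g_j$. Therefore $(g_jc_j)_j$ is a left eigenvector, and
\eqref{eq:pi} holds for some scalar $\kappa$.

To find $\kappa$, note that the other eigenvalues are $[x-2u]$, where
$-\beta\le u\le\alpha$ and $u\ne0$. Moreover
$[x]-[x-2u]=[u]\langle x-u\rangle$. Hence
\[
 \pi^d_{x,y}=\prod_u\frac{B+[y]K-[x-2u]}{[u]\langle x-u\rangle}.
\]
The numerator is a product of $d$ tridiagonal matrices, so its $(0,d)$
entry is $[d]!$. The denominator equals
\[
 (-1)^\beta\,[\alpha]!\,[\beta]!\,
 \frac{\gamma(x+\beta)}{\langle x\rangle\gamma(x-\alpha-1)} .
\]
On the other hand $c_0=g_d=1$, so that
\[
 (\pi^d_{x,y})_{0d}=\kappa c_d
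 =\kappa\,(-1)^\beta v^{-\binom d2+2\alpha\beta-y(\alpha-\beta)}.
\]
Comparing the two expressions gives the stated value of $\kappa$.
\end{proof}

We set $\pi^d_{x,y}=0$ when $[x]$ is not an eigenvalue. For $d=1$, the
eigenvectors for $[y+1]$ and $[y-1]$ are, respectively,
\begin{equation}\label{eq:d1}
 u_0+v^{-y}u_1,\qquad u_0-v^yu_1 .
\end{equation}

By the case $y=0$ of the lemma, $B$ is diagonalizable on every module,
with eigenvalues of the form $[x]$, $x\in\Z$. We call $x$ the
\emph{charge}, and denote by $\Pi_x$ the projector onto charge $x$. It
commutes with all module homomorphisms.

\begin{lemma}\label{lem:factor}
On $W_{d_1}\otimes\dots\otimes W_{d_s}$ we have
\[
 \Pi_x=\sum_{y_1,\dots,y_{s-1}\in\Z}
 \pi^{d_1}_{y_0,y_1}\otimes\dots\otimes\pi^{d_s}_{y_{s-1},y_s},
 \qquad y_0=x,\quad y_s=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:coideal}, $B$ acts on $W_{d_1}\otimes Y$ as
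$\sum_y(B+[y]K)\otimes\Pi_y$, for any module $Y$. So $\Pi_x$ acts as
$\sum_y\pi^{d_1}_{x,y}\otimes\Pi_y$. Now use induction on $s$.
\end{proof}

\subsection{The charge sectors and the braiding}

Take $m=2$, and let $M_x=\Pi_x(S\otimes S)$. We write $t_i=e^{\ep_i}$
in characters, and put
\[
 \zeta(N,x)=v^{\binom x2}\,q^{N/4-x/2}.
\]

\begin{prop}\label{prop:charge}
Each $M_x$ is a $\U$-submodule, and
\begin{equation}\label{eq:charM}
 \sum_{x\in\Z}z^x\ch M_x=\prod_{i=1}^N(t_i+t_i^{-1}+z+z^{-1}).
\end{equation}
The braiding of $S\otimes S$ is given by
\begin{equation}\label{eq:R}
 \check R=\sum_{x=-N}^N\zeta(N,x)\,\Pi_x .
\end{equation}
\end{prop}

\begin{proof}
The space of a single row is $W_0\oplus W_0\oplus W_1$. It is spanned
by $(1,1)$, $(0,0)$, $u_0=(1,0)$ and $u_1=(0,1)$. On this space $B$
kills the first two vectors and swaps the last two.

By \eqref{eq:coideal}, $B$ acts on $S\otimes S$ as a sum of tensor
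products over the rows, in which the factor for the last row is $B$ or
$1$. Both commute with complementing the two entries of that row. So
$B$ commutes with $\tau\otimes\tau$. It commutes with $e_i,f_i,k_i$ for
$i<N$ by Proposition~\ref{prop:howe}. Conjugating by $\tau\otimes\tau$,
we see that it also commutes with $e_N,f_N,k_N$. Thus $M_x$ is a
submodule.

In row $i$, the four vectors above have weights $\ep_i,-\ep_i,0,0$. In
Lemma~\ref{lem:factor}, a factor $W_0$ leaves the charge unchanged. A
factor $W_1$ changes it by $\pm1$, through a projector of rank one.
This proves \eqref{eq:charM}.

Consequently $M_x$ has the character of $\Lambda^{N-x}\C^{2N}$, and it
vanishes for $|x|>N$. For $1\le n\le N$, both $M_n$ and $M_{-n}$ are
irreducible of highest weight $\ep_1+\dots+\ep_{N-n}$. The module $M_0$
is the sum of the two irreducibles of highest weights
$\ep_1+\dots+\ep_{N-1}\pm\ep_N$.

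Let $\omega_j\in S$ be the column with ones in its first $j$ rows and
zeros elsewhere. The highest weight vectors of $M_0$ are
$\omega_N\otimes\omega_N$ and $\omega_{N-1}\otimes\omega_{N-1}$. By
\eqref{eq:triang}, $\check R$ multiplies each of them by
$q^{N/4}=\zeta(N,0)$.

Now let $n\ge1$. By \eqref{eq:d1} and Lemma~\ref{lem:factor}, the
highest weight vector of $M_{\pm n}$, written row by row, is
\[
 w_\pm=(1,1)^{\otimes(N-n)}\otimes(u_0\pm v^{1-n}u_1)\otimes\dots
 \otimes(u_0\pm v^{-1}u_1)\otimes(u_0\pm u_1).
\]
These two vectors span the space of highest weight vectors of their
weight, which is preserved by $\check R$. They have the distinct
eigenvalues $\pm1$ under $\tau\otimes\tau$, which commutes with
$\check R$. Hence each is an eigenvector of $\check R$.

In $w_\pm$, the coefficient of $\omega_N\otimes\omega_{N-n}$ is $1$,
and that of $\omega_{N-n}\otimes\omega_N$ is $(\pm1)^nv^{-\binom n2}$.
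No weight of $S$ exceeds $\wt\omega_N$. So by \eqref{eq:triang} the
coefficient of $\omega_{N-n}\otimes\omega_N$ in $\check Rw_\pm$ is
\[
 q^{(\wt\omega_N,\wt\omega_{N-n})}=q^{N/4-n/2}.
\]
The eigenvalue is therefore
$(\pm1)^nv^{\binom n2}q^{N/4-n/2}=\zeta(N,\pm n)$.
\end{proof}

\section{The $n$-point functions}\label{sec:npt}

\subsection{The formula}

Fix $m\ge1$ and a word
$\mathbf p=(p_1,\dots,p_n)\in\{1,\dots,m-1\}^n$. Let $\Pi_x^{(p)}$ be
the charge projector for the subalgebra generated by
$E_p,F_p,K_p^{\pm1}$. It acts on every $U_v(\gl_m)$-module. On
$S^{\otimes m}$ it acts as $\Pi_x$ on the tensor factors $p$ and $p+1$.
For $\mathbf x\in\Z^n$, put
\[
 \Pi_{\mathbf x}^{\mathbf p}=\Pi^{(p_1)}_{x_1}\cdots\Pi^{(p_n)}_{x_n}.
\]

\begin{definition}
The $n$-point function of level $m/2$ associated to $\mathbf p$ is
\[
 Z_{\mathbf p}(N;\mathbf x)
 =\tr_{S^{\otimes m}}\bigl(k_{2\rho}\,\Pi^{\mathbf p}_{\mathbf x}\bigr),
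 \qquad N\ge3,\quad\mathbf x\in\Z^n .
\]
\end{definition}

Let $P_d=L_m(d,0,\dots,0)$ for $d\ge0$, and $P_d=0$ for $d<0$. For
$\nu\in\Z^m$, put
\[
 Y_{\mathbf p}(\nu;\mathbf x)
 =\tr_{P_{\nu_1}\otimes\dots\otimes P_{\nu_m}}\Pi^{\mathbf p}_{\mathbf x}.
\]
This does not involve $N$. Let $\delta=(m-1,\dots,1,0)$.

\begin{theorem}\label{th:npt}
We have
\begin{multline}\label{eq:Z}
 Z_{\mathbf p}(N;\mathbf x)=
 \sum_{N\ge\mu_1\ge\dots\ge\mu_m\ge0}q^{(N-1)|\mu|-m\binom N2}
 \det_{1\le i,j\le m}\left(\qb N{\mu_i-i+j}_q\right)\\
 \times\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,
 Y_{\mathbf p}(\mu+\delta-\sigma\delta;\mathbf x).
\end{multline}
Moreover, $Z_{\mathbf p}$ is $q$-holonomic as a function of
$(N,\mathbf x)$.
\end{theorem}

The proof needs two lemmas.

\subsection{The traces on symmetric powers}

\begin{lemma}\label{lem:pihol}
The function $(d,x,y,i,j)\mapsto(\pi^d_{x,y})_{ij}$, defined for
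$0\le i,j\le d$, is $q$-holonomic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} and Proposition~\ref{prop:closure}, the sum
\eqref{eq:c} is $q$-holonomic in $(\alpha,\beta,y,i)$. Hence the right
side of \eqref{eq:pi} is $q$-holonomic in $(\alpha,\beta,d,x,y,i,j)$.
Multiply it by the indicator function of
\[
 \alpha,\beta\ge0,\qquad d=\alpha+\beta,\qquad x=y+\alpha-\beta,
\]
and sum over $\alpha$ and $\beta$.
\end{proof}

\begin{lemma}\label{lem:Y}
The function $Y_{\mathbf p}$ is $q$-holonomic on $\Z^m\times\Z^n$.
\end{lemma}

\begin{proof}
The module $P=\bigoplus_dP_d$ has a basis $z^b$, $b\in\Z_{\ge0}^m$,
with
\[
 E_pz^b=[b_{p+1}]z^{b+\ep_p-\ep_{p+1}},\qquad
 F_pz^b=[b_p]z^{b-\ep_p+\ep_{p+1}},
\]
and $K_pz^b=v^{b_p-b_{p+1}}z^b$. Under these three operators, $z^b$ is
the vector $u_{b_{p+1}}$ in a copy of $W_{b_p+b_{p+1}}$.

A basis of $P^{\otimes m}$ is indexed by the $m\times m$ matrices $A$
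of nonnegative integers, where row $s$ is the exponent in the $s$-th
factor. Let $T_p(x;A,A')$ be the matrix of $\Pi_x^{(p)}$ in this basis.
It vanishes unless $A$ and $A'$ agree outside columns $p,p+1$ and
\[
 d_s:=A_{s,p}+A_{s,p+1}=A'_{s,p}+A'_{s,p+1}\qquad(1\le s\le m).
\]
When these linear conditions hold, Lemma~\ref{lem:factor} gives
\[
 T_p(x;A,A')=\sum_{y_1,\dots,y_{m-1}}\ \prod_{s=1}^m
 \bigl(\pi^{d_s}_{y_{s-1},y_s}\bigr)_{A_{s,p+1},\,A'_{s,p+1}},
\]
with $y_0=x$ and $y_m=0$. The sum is finite, since a nonzero term has
$|y_{s-1}-y_s|\le d_s$. By Lemma~\ref{lem:pihol}, $T_p$ is
$q$-holonomic in its $2m^2+1$ arguments. Finally,
\[
 Y_{\mathbf p}(\nu;\mathbf x)=\sum_{A^0,\dots,A^n}\
 \prod_{i=1}^nT_{p_i}(x_i;A^{i-1},A^i),
\]
where $A^0=A^n$ and every $A^i$ has nonnegative entries and row sums
$\nu$. These conditions are linear, and they leave finitely many terms
for each $\nu$. Proposition~\ref{prop:closure} completes the proof.
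\end{proof}

\subsection{Proof of Theorem~\ref{th:npt}}

We take the trace of $k_{2\rho}\Pi^{\mathbf p}_{\mathbf x}$ summand by
summand in Proposition~\ref{prop:howe}. On $L_N(\mu')\otimes L_m(\mu)$,
the operator $k_{2\rho}$ acts through the first factor and
$\Pi^{\mathbf p}_{\mathbf x}$ through the second.

On a matrix with row sums $r_1,\dots,r_N$, the operator $k_{2\rho}$
acts by $q$ raised to the power
\[
 \sum_i2(N-i)\Bigl(r_i-\frac m2\Bigr)
 =\sum_i(N+1-2i)r_i+(N-1)\sum_ir_i-m\binom N2 .
\]
Its trace on $L_N(\mu')$ is therefore
\[
 q^{(N-1)|\mu|-m\binom N2}\,s_{\mu'}(q^{N-1},q^{N-3},\dots,q^{1-N}).
\]
The $h$-th elementary symmetric function of these $N$ arguments is
$\qb Nh_q$. By the dual Jacobi--Trudi identity \cite[I.3]{Ma}, the
Schur function equals the determinant in \eqref{eq:Z}.

In the Grothendieck group of $U_v(\gl_m)$, the Jacobi--Trudi identity
reads
\[
 L_m(\mu)=\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)
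 \bigotimes_{s=1}^mP_{(\mu+\delta-\sigma\delta)_s}.
\]
By complete reducibility, the trace of $\Pi^{\mathbf p}_{\mathbf x}$ is
an additive function on this group. This proves \eqref{eq:Z}.

The summand of \eqref{eq:Z} is $q$-holonomic in $(N,\mu,\mathbf x)$ by
Lemmas~\ref{lem:basic} and \ref{lem:Y}. The sum has $m$ variables, and
its range is finite and defined by linear inequalities. So
$Z_{\mathbf p}$ is $q$-holonomic. \qed

\section{Link invariants of level $l$ and $l+\frac12$}\label{sec:links}

\subsection{The dependence on the rank}

Fix $l\ge1$. Let $\la$ be a partition with column lengths
\begin{equation}\label{eq:cone}
 N>h_1\ge\dots\ge h_l\ge0 .
\end{equation}
We attach two $\U$-modules to $\la$. The module of level $l$ is
$X^l_\la=V_\la$. The module $X^{l+1/2}_\la$ of level $l+\frac12$ is the
sum of the two irreducible modules of highest weights
$(\la_1+\frac12,\dots,\la_{N-1}+\frac12,\pm\frac12)$.

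\begin{theorem}\label{th:rank}
Let $L$ be a framed oriented link with $r$ components, and fix
$l_1,\dots,l_r\in\{l,l+\frac12\}$. Then
\[
 J^N_L\bigl(X^{l_1}_{\la^1},\dots,X^{l_r}_{\la^r}\bigr)
\]
is $q$-holonomic as a function of $N$ and of the $rl$ column lengths,
on the set where $N\ge3$ and each $\la^i$ satisfies \eqref{eq:cone}.
\end{theorem}

We first treat the colors $S$ and $M_x$, and then reduce the general
case to these.

\subsection{The invariants of level $\frac12$ and of level one}

\begin{lemma}\label{lem:bottom}
Let $s$ of the components of a framed oriented link be colored by
$M_{x_1},\dots,M_{x_s}$, and the others by $S$. The resulting invariant
is $q$-holonomic in $(N,x_1,\dots,x_s)$, for $N\ge3$ and $x_i\in\Z$.
\end{lemma}

\begin{proof}
Present the link as the closure of a braid. Replace each strand colored
by some $M_{x_i}$ with two parallel strands colored by $S$. This gives
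a braid $\sigma_{p_1}^{\epsilon_1}\cdots\sigma_{p_c}^{\epsilon_c}$ on
$m$ strands, with $\epsilon_i=\pm1$, which depends neither on $N$ nor
on the $x_i$. At its bottom, let the doubled strands occupy the
positions $(p_j,p_j+1)$ for $c<j\le n$. For such $j$, put $y_j=x_i$,
where $i$ is the component to which the strand belongs.

The projector $\Pi_x$ of $S\otimes S$ onto $M_x$ is a
$\U$-homomorphism. By naturality of the braiding, the invariant equals
\[
 \tr_{S^{\otimes m}}\Bigl(k_{2\rho}\,
 \check R_{p_1}^{\epsilon_1}\cdots\check R_{p_c}^{\epsilon_c}\,
 \Pi^{(p_{c+1})}_{y_{c+1}}\cdots\Pi^{(p_n)}_{y_n}\Bigr),
\]
where $\check R_p$ acts on the factors $p$ and $p+1$. By \eqref{eq:R},
this is
\[
 \sum_{y_1,\dots,y_c=-N}^N\ \prod_{i=1}^c\zeta(N,y_i)^{\epsilon_i}
 \cdot Z_{\mathbf p}(N;y_1,\dots,y_n).
\]
The functions $\zeta^{\pm1}$ are $q$-holonomic by
Lemma~\ref{lem:basic}. Now apply Theorem~\ref{th:npt} and
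Proposition~\ref{prop:closure}.
\end{proof}

\subsection{The reduction to the bottom levels}

Let $m=2l$ or $m=2l+1$. Let $\mathsf W$ be the Weyl group of $\so_m$,
which has type $D_l$ or $B_l$. Let $\varrho$ be the half sum of its
positive roots. For $\la$ as in \eqref{eq:cone}, put
$\hat\la=(N-h_l,\dots,N-h_1)$. The next lemma is the extraction
argument of \cite{TW}, in finite rank.

\begin{lemma}\label{lem:weyl}
In the Grothendieck group of $\U$ we have
\[
 X^{m/2}_\la=\sum_{\sigma\in\mathsf W}\sgn(\sigma)\;
 S^{\otimes(m-2l)}\otimes
 \bigotimes_{j=1}^lM_{(\hat\la+\varrho-\sigma\varrho)_j}.
\]
\end{lemma}

\begin{proof}
It suffices to compare characters, so we may use the classical
orthogonal Howe duality \cite{Ha,Ho}. The spinor module of
$\C^{2N}\otimes\C^m$ is a module over $\so_{2N}\oplus\so_m$, with
character
\[
 (\ch S)^{m-2l}\prod_{i=1}^N\prod_{j=1}^l(t_i+t_i^{-1}+z_j+z_j^{-1}).
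\]
The duality says that the multiplicity space of the irreducible
$\so_m$-module of highest weight $\hat\la$ has the character of
$X_\la^{m/2}$. By the Weyl character formula, this character is the
coefficient of $z^{\hat\la+\varrho}$ in the product of the displayed
expression with the Weyl denominator
$\sum_\sigma\sgn(\sigma)z^{\sigma\varrho}$. By \eqref{eq:charM}, the
double product equals $\prod_j\sum_xz_j^x\ch M_x$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
Expand each color by Lemma~\ref{lem:weyl}, and replace each tensor
product by parallel copies of the component. The invariant becomes a
signed sum, over a fixed product of $r$ Weyl groups, of invariants of a
fixed cable of $L$. These are of the kind treated in
Lemma~\ref{lem:bottom}. In each term, the charges are integral affine
functions of $N$ and of the column lengths. The domain is defined by
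linear inequalities. The theorem now follows from
Lemma~\ref{lem:basic} and Proposition~\ref{prop:closure}.
\end{proof}

\section{The colored Kauffman function}\label{sec:kauffman}

\subsection{The main theorem}

Using Lemma~\ref{lem:laurent}, write
\[
 \Ka_L(\la;a,q)=\sum_{j\in\Z}C_L(j,\la)\,a^j,\qquad C_L(j,\la)\in\Q(q).
\]
We regard an $r$-tuple of partitions with at most $l$ columns as a
point of $\Z^{rl}$, through its column lengths. For partitions with at
most $l$ rows we use the row lengths.

\begin{theorem}\label{th:main}
Let $L$ be a framed link with $r$ components, and let $l\ge1$. Let
$\la$ range over the $r$-tuples of partitions with at most $l$ columns,
or over the $r$-tuples of partitions with at most $l$ rows. Then:
\begin{enumerate}
\item $(j,\la)\mapsto C_L(j,\la)$ is $q$-holonomic over $\Q(q)$;
\item $\la\mapsto\Ka_L(\la;a,q)$ is $q$-holonomic over $\Q(a,q)$;
\item for either sign, $(n,\la)\mapsto\Ka_L(\la;\pm q^n,q)$, with
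$n\in\Z$, is $q$-holonomic over $\Q(q)$.
\end{enumerate}
\end{theorem}

The passage from the rank to the variable $a$ rests on the following
lemma.

\begin{lemma}\label{lem:transfer}
Let $G:\Z\times\Z^s\to\kk$ be $q$-holonomic. Suppose that for each
$\mathbf h\in\Z^s$ there is a Laurent polynomial
$\sum_j\widehat G(j,\mathbf h)a^j$ over $\kk$ whose value at
$a=q^{2N-1}$ is $G(N,\mathbf h)$ for all sufficiently large $N$. Then
$\widehat G$ is $q$-holonomic.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the vector space of all functions, holonomic or
not, that admit such Laurent polynomials. The bound on $N$ may depend
on $\mathbf h$. A Laurent polynomial is determined by infinitely many
of its values, so $G\mapsto\widehat G$ is a well-defined linear map on
$\mathcal E$. At $a=q^{2N-1}$ we have $q^{2N}=qa$, and replacing $N$ by
$N+1$ replaces $a$ by $q^2a$. Hence the function
\[
 (N,\mathbf h)\longmapsto
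 q^{2bN+2\mathbf b\cdot\mathbf h}\,G(N+c,\mathbf h+\mathbf c)
\]
lies in $\mathcal E$, and its image is
\[
 (j,\mathbf h)\longmapsto q^{b-2bc}\cdot
 q^{2cj+2\mathbf b\cdot\mathbf h}\,\widehat G(j-b,\mathbf h+\mathbf c).
\]
So $\W_n^{q^2}(G)$ is mapped onto $\W_n^{q^2}(\widehat G)$ for every
$n$. The claim follows from Lemma~\ref{lem:base}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
First let the number of columns be bounded. Let $G(N,\la)$ be the
function of Theorem~\ref{th:rank} with all $l_i=l$, extended by zero.
By \eqref{eq:spec} it satisfies the hypothesis of
Lemma~\ref{lem:transfer}, with $\widehat G=C_L$. This proves (1) over
$\Q(q^{1/4})$, and hence over $\Q(q)$ by Lemma~\ref{lem:base}.

By \eqref{eq:transp}, the function $C_L$ for rows is the image of the
one for columns under the automorphism $q\mapsto-q^{-1}$ of $\Q(q)$. It
is therefore holonomic for the base $-q^{-1}$. By Lemma~\ref{lem:base}
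it is $q$-holonomic.

For (2), multiply $C_L(j,\la)$ by $a^j$ and sum over $j$, using
Proposition~\ref{prop:closure} with $\kk_0=\Q(a)$. For (3), multiply by
$(\pm1)^jq^{nj}$ instead. Both sums are finite by
Lemma~\ref{lem:laurent}.
\end{proof}

\subsection{The recurrence of a knot}

\begin{cor}
Let $L$ be a framed knot. There are polynomials
$b_0,\dots,b_d\in\Z[a,q,T]$ such that
\[
 \sum_{i=0}^db_i(a,q,q^h)\,\Ka_L\bigl((h+i);a,q\bigr)=0
 \qquad\text{for all }h\ge0,
\]
and such that no substitution $a=\pm q^n$, $n\in\Z$, kills all the
$b_i$. The same holds for the one-column colors $(1^h)$.
\end{cor}

\begin{proof}
Let $f(h)=\Ka_L((h);a,q)$. By Theorem~\ref{th:main}(2), the $(2n+1)^2$
generators of $\W^q_n(f)$ span a space of dimension $O(n)$ over
$\Q(a,q)$. So they are linearly dependent for large $n$. After shifting
$h$ and clearing denominators, we obtain a recurrence of the stated
form, with the $b_i$ not all zero. We may divide by any common factor
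of the $b_i$ that lies in $\Z[a,q]$. If all the $b_i$ vanished at
$a=\pm q^n$, they would still have such a factor, namely $a\mp q^n$ for
$n\ge0$ and $q^{-n}a\mp1$ for $n<0$. The argument for $(1^h)$ is the
same.
\end{proof}

\begin{remark}
Up to normalization, the substitutions $a=q^{n-1}$ and $a=-q^{2n+1}$
give the invariants of $\so_n$ and $\mathfrak{sp}_{2n}$, respectively
\cite{We1}. For a given knot, all these specializations therefore
satisfy recurrences whose order is bounded independently of $n$.
\end{remark}

\end{document}
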